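\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nul}{\operatorname{nul}}
\newenvironment{itemlist}
 {\begin{list}{$\bullet$}{\setlength{\itemsep}{.5ex}\setlength{\leftmargin}{2.5ex}}}
 {\end{list}}

\begin{document}

\title{Allen--Cahn Solutions near Degenerate Minimal Hypersurfaces}
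\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the nondegeneracy hypothesis from the Pacard--Ritor\'e construction of solutions to the Allen--Cahn equation. Near any compact set of closed separating minimal hypersurfaces, we identify all multiplicity one solutions with the critical points of a function of finitely many variables. The identification preserves energy, index and nullity, and the function converges smoothly to a reduction of the area. It follows that every isolated minimal hypersurface with nontrivial Conley index is a limit of solutions, and that every three-sphere of positive Ricci curvature carries solutions whose zero set is a torus. We also compute the first correction to the area, which selects the limits in integrable families and at folds.
\end{abstract}

\maketitle

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

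This paper constructs and classifies the phase transitions near a minimal hypersurface, with no assumption on its Jacobi fields. Let $(M,g)$ be a closed Riemannian manifold of dimension $n+1\geq2$, and let $W(u)=\frac14(1-u^2)^2$. The Allen--Cahn equation and its energy are
\begin{equation}\label{eq:AC}
\eps^2\Delta u=W'(u),\qquad\qquad E_\eps(u)=\int_M \frac\eps2|\nabla u|^2+\frac1\eps W(u).
\end{equation}
The one dimensional transition $q(s)=\tanh(s/\sqrt2)$ determines the constants
$$
\sigma=\int_\bR q'^2\,ds,\qquad\qquad \mu=\frac1{2\sigma}\int_\bR s^2q'^2\,ds>0 .
$$
An {\bf interface} is a nonempty closed smooth hypersurface $\Gamma\subset M$ together with a smooth domain $\Omega$ that it bounds. We write $|\Gamma|$ for its area, and $\chi_\Gamma$ for the function that is $1$ on $\Omega$ and $-1$ elsewhere. Given $\eps_j\to0$, functions $u_j$ {\bf converge to $\Gamma$} if
$$
\|u_j-\chi_\Gamma\|_{L^1}\to0\qquad\text{and}\qquad E_{\eps_j}(u_j)\to\sigma|\Gamma| .
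$$
We call $\Gamma$ a {\bf limit interface} if this holds for some sequence of solutions of \eqref{eq:AC}.

Limit interfaces are minimal \cite{Modica,HT}, which is the basis of the Allen--Cahn approach to minimal hypersurfaces \cite{Guaraco,CM}. The inverse problem asks which minimal interfaces are limit interfaces, and which solutions converge to them. The following cases are known.

\begin{example}\label{ex:known}\leavevmode
\begin{itemlist}
\item[{\bf [LM]}] Isolated local minimizers of the perimeter are limits of local minimizers of $E_\eps$, by the argument of Kohn and Sternberg \cite{KS}.
\item[{\bf [ND]}] A minimal interface without Jacobi fields is a limit interface. This is the theorem of Pacard and Ritor\'e \cite{PR}. It was reproved by Pacard \cite{Pacard}, and variationally by De Philippis and Pigati \cite{DP}. The solutions are unique by work of Guaraco, Marques and N\'eves \cite{GMN}.
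\item[{\bf [SY]}] If all Jacobi fields come from ambient isometries, solutions were constructed by Caju and Gaspar \cite{CG}.
\end{itemlist}
\end{example}

\begin{rmk}[The difficulty with Jacobi fields]
The gluing method places the profile $q$ along a normal graph over $\Gamma$, and finds the graph by inverting the Jacobi operator. In [SY] the obstruction to this last step vanishes by symmetry. In general it does not vanish, and there may be no solutions; see \S\ref{integrable} and \S\ref{folds}. Approximating $g$ by metrics to which [ND] applies does not help, since the range of $\eps$ provided by [ND] can shrink to zero along the approximation.
\end{rmk}

Our main result describes the solutions near arbitrary minimal interfaces. Interfaces carry the $C^\infty$ topology. We denote the unit normal, the second fundamental form and the mean curvature by $\nu$, $\II$ and $H$, and put
$$
\cW(\Gamma)=\int_\Gamma|\II|^2+\Ric(\nu,\nu),\qquad\qquad S(\Gamma)=\int_\Gamma H^2-\cW(\Gamma).
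$$

\begin{theorem}\label{thm:main}
Let $\cK$ be any compact set of minimal interfaces in $(M,g)$. Then there are a finite dimensional manifold $B$, a smooth family of interfaces $(\Gamma_b)_{b\in B}$, constants $\eps_0,\delta>0$, smooth functions
$$
\cA_\eps:B\to\bR\qquad(0\leq\eps\leq\eps_0),
$$
and functions $u_{\eps,b}\in C^2(M)$ for $0<\eps\leq\eps_0$ and $b\in B$, with the following properties.
\begin{itemlist}
\item[{\bf [Area]}] The map $b\mapsto\Gamma_b$ identifies $\Crit\cA_0$ with a neighbourhood of $\cK$ in the set of minimal interfaces. The value, index and nullity of $\cA_0$ at a critical point $b$ are the area, index and nullity of $\Gamma_b$.
\item[{\bf [Expansion]}] $\cA_\eps(b)=\cA_0(b)+\mu\eps^2S(\Gamma_b)+O(\eps^{5/2})$ in $C^\ell(B)$ for every $\ell$.
\item[{\bf [Convergence]}] The zero set of $u_{\eps,b}$ is a normal graph over $\Gamma_b$. If $\eps_j\to0$ and $b_j\to b$, then $u_{\eps_j,b_j}$ converges to $\Gamma_b$.
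\item[{\bf [Solutions]}] The map $b\mapsto u_{\eps,b}$ is injective on $\Crit\cA_\eps$. It sends each critical point $b$ to a solution of \eqref{eq:AC} of energy $\sigma\cA_\eps(b)$.
\item[{\bf [Surjectivity]}] If a solution $u$ of \eqref{eq:AC} satisfies $\|u-\chi_\Gamma\|_{L^1}+\bigl|E_\eps(u)-\sigma|\Gamma|\bigr|<\delta$ for some $\Gamma\in\cK$, then $u=u_{\eps,b}$ for some $b\in\Crit\cA_\eps$.
\item[{\bf [Index]}] For $b\in\Crit\cA_\eps$, the Morse index and nullity of $u_{\eps,b}$ are those of $\cA_\eps$ at $b$.
\end{itemlist}
\end{theorem}

We call an isolated compact set of minimal interfaces of equal area {\bf essential} if it has nontrivial Conley index as a critical set of $\cA_0$; see Definition~\ref{def:essential}. This topological condition replaces nondegeneracy.

\begin{corollary}\label{cor:essential}
Let $\cK$ be essential. Then \eqref{eq:AC} has solutions $u_\eps$ for all small $\eps$, such that every sequence $\eps_j\to0$ has a subsequence along which they converge to an element of $\cK$. If the Conley index has nonzero homology in degree $p$, they can be chosen with
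$$\ind u_\eps\leq p\leq\ind u_\eps+\nul u_\eps .$$
In particular, every essential isolated minimal interface is a limit interface.
\end{corollary}

Theorem~\ref{thm:main} also gives solutions of prescribed topology without a genericity assumption on the metric.

\begin{corollary}\label{cor:tori}
For every metric of positive Ricci curvature on $S^3$ and all sufficiently small $\eps$, there is a solution of \eqref{eq:AC} whose zero set is an embedded torus. These solutions subconverge to an embedded minimal torus as $\eps\to0$.
\end{corollary}

\begin{rmk}[Prior results]
The smooth isolated minimizers of [LM], the interfaces of [ND] and the isometry orbits of [SY] are all essential. To our knowledge, no general existence or classification theorem was available for other degenerate hypersurfaces. Corollary~\ref{cor:tori} is the phase transition counterpart of a theorem of White \cite{White89}. For bumpy metrics it follows from that theorem and [ND]. The property [Index] refines, in multiplicity one, the semicontinuity theorems of Hiesmayr \cite{Hiesmayr}, Gaspar \cite{Gaspar} and Chodosh--Mantoulidis \cite{CM}.
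\end{rmk}

\begin{rmk}[Origin of the techniques]
The reduction of the area and the degree theory go back to White \cite{White91}, and so does the penalization by finitely many integrals \cite{White94}. The ansatz and the linear analysis adapt \cite{Pacard}. Lemma~\ref{lem:sharp} is a case of estimates in \cite{WW,CM}, for which we include a proof. Reductions of singular limits that extend to $\eps=0$, built from a stabilized limit operator and $\eps$-dependent norms, appear in abstract form in \cite{BW}. The second reduction in \S\ref{integrable} is the usual perturbation method for critical manifolds \cite{AM}.
\end{rmk}

\begin{rmk}[Scope]
We treat only smooth interfaces of multiplicity one. For these, Theorem~\ref{thm:main} turns the inverse problem into a finite dimensional one. We solve the latter for essential sets, for integrable families on which $\cW$ is a Morse function, and for generic folds. We do not give a closed form criterion in the remaining cases.
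\end{rmk}

The manifold $B$ and the function $\cA_0$ are constructed in \S\ref{stabilized}. The corollaries and further applications are deduced in \S\ref{examples}. The rest of Theorem~\ref{thm:main} is proved in \S\ref{proofs}.

\section{Stabilized Interfaces}\label{stabilized}

This section sets up the finite dimensional model at $\eps=0$, and states the regularity theorem that we import.

For an interface $\Gamma$ we use Fermi coordinates $(x,t)\in\Gamma\times\bR$, with $t>0$ in $\Omega$ and $\nu=\partial_t$. Then
$$
g=dt^2+h_t,\qquad \Delta=\partial_t^2+H_t\partial_t+\Delta_{h_t},\qquad H_0=H,\qquad \partial_tH_t|_{t=0}=-|\II|^2-\Ric(\nu,\nu).
$$
Under a normal velocity $V$, the area changes by $\int_\Gamma HV$ and the mean curvature by $JV$, where $J=-\Delta_\Gamma-|\II|^2-\Ric(\nu,\nu)$. We fix the H\"older exponent $\alpha=1/20$.

\subsection{The Reduced Area}

\begin{definition}
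Given $\eta\in C^\infty(M,\bR^N)$ and a function $f$ on an interface $\Gamma$, put
$$
Tf=\int_\Gamma f\eta\in\bR^N,\qquad\qquad \cJ f=Jf+(Tf)\cdot\eta .
$$
We call $\eta$ a {\bf stabilization} of $\cK$ if $\cJ$ is positive definite on every $\Gamma\in\cK$.
\end{definition}

Every compact set $\cK$ has a stabilization. For a single $\Gamma$, extend to $M$ large multiples of the eigenfunctions of $J$ with nonpositive eigenvalue. Positivity is open in $\Gamma$ and persists when components are added to $\eta$, so finitely many such choices suffice. We fix a stabilization from now on.

\begin{lemma}\label{lem:forms}
Let $Q$ be a bounded symmetric form on a Hilbert space $\mathcal H$. Let $\lambda:\mathcal H\to\bR^N$ be a bounded linear map such that $Q+|\lambda|^2$ is coercive. Then
$$X=\{(v,z)\in\mathcal H\oplus\bR^N \mid Q(v,\cdot)=z\cdot\lambda(\cdot)\}$$
has dimension $N$, and the form $Q(v,v)+|z|^2$ on $X$ has the same index and nullity as $Q$.
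\end{lemma}

\begin{proof}
The form $Q(v,v)+|z|^2$ on $\mathcal H\oplus\bR^N$ has the index and nullity of $Q$. It is coercive on the subspace $Y=\{z=-\lambda(v)\}$ of codimension $N$, and $X$ is the orthogonal complement of $Y$ for this form. Hence $\mathcal H\oplus\bR^N=X\oplus Y$, and the claims follow.
\end{proof}

\begin{lemma}\label{lem:chart}
A neighbourhood $\widehat B$ of $\cK\times\{0\}$ in the set
$$
\{b=(\Gamma,e) \mid e\in\bR^N,\ H=e\cdot\eta\text{ on }\Gamma\}
$$
is a smooth $N$-manifold on which $\cJ>0$. Writing its tangent vectors as pairs $(V,\dot e)$, where $V$ is the normal velocity, the one-form
$$
\beta(V,\dot e)=TV+\dot e
$$
is an isomorphism $T_b\widehat B\to\bR^N$ at every point. The function
$$\cA_0(\Gamma,e)=|\Gamma|+\tfrac12|e|^2$$
satisfies $d\cA_0=e\cdot\beta$ and has the property {\rm[Area]}.
\end{lemma}

\begin{proof}
Write the interfaces near $\Gamma_0\in\cK$ as normal graphs. Then $H-e\cdot\eta$ is a smooth map from a neighbourhood of zero in $C^{2,\alpha}(\Gamma_0)\times\bR^N$ to $C^{\alpha}(\Gamma_0)$. Its linearization, paired with $\beta$, is
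$$
(V,\dot e)\mapsto(JV-\dot e\cdot\eta,\ TV+\dot e).
$$
This takes the value $(h,y)$ exactly when $\cJ V=h+y\cdot\eta$ and $\dot e=y-TV$, so it is an isomorphism. Thus $H-e\cdot\eta$ is a submersion near $(\Gamma_0,0)$, and $\beta$ is an isomorphism on the tangent spaces of its zero set. By elliptic regularity the zero set is a smooth family of smooth interfaces.

Next, $d\cA_0=\int_\Gamma HV+e\cdot\dot e=e\cdot\beta$. So the critical points are the points with $e=0$, that is, the minimal interfaces near $\cK$. At such a point the tangent space is $\{JV=\dot e\cdot\eta\}$, and the Hessian is $\dot e\cdot\beta=\int_\Gamma VJV+|\dot e|^2$. Now apply Lemma~\ref{lem:forms} with $\mathcal H=H^1(\Gamma)$ and $\lambda=T$.
\end{proof}

We fix open sets $\cK\times\{0\}\subset B\Subset B'\Subset\widehat B$, and regard $\cK$ as a subset of $B$.

\begin{definition}\label{def:essential}
Suppose that the area is constant on $\cK$, and that some neighbourhood of $\cK$ contains no other minimal interface. Then $\cK$ is an isolated invariant set of the negative gradient flow of $\cA_0$. It is {\bf essential} if, for some stabilization, its Conley index \cite{Conley} is not the homotopy type of a point.
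\end{definition}

Each of the following conditions implies that the index has nonzero homology with $\mathbb Z/2$ coefficients.
\begin{itemlist}
\item $\cK$ consists of local minimizers of the area, and hence of $\cA_0$.
\item $\cK$ is {\bf integrable}, meaning that it is a closed connected manifold whose tangent spaces are the full spaces of Jacobi fields. Then $\cK$ is a nondegenerate critical manifold of $\cA_0$.
\item The Poincar\'e--Hopf index of $\nabla\cA_0$ around $\cK$ is nonzero.
\end{itemlist}

\subsection{Regularity of Zero Sets}

The next theorem is used only for [Surjectivity]. It rests on the Allard type theorem of Wang \cite{Wang} and on \cite[\S15]{WW}, and is established for Riemannian manifolds in \cite[\S5]{CM}.

\begin{theorem}[\cite{Wang,WW,CM}]\label{thm:regularity}
Suppose that solutions $u_j$ of \eqref{eq:AC}, with $\eps_j\to0$, converge to an interface $\Gamma_0$. Then for large $j$ the zero set of $u_j$ is a normal graph over $\Gamma_0$, and these graphs tend to $\Gamma_0$ in $C^1$. Moreover, there is a constant $C$ such that
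$$
\eps_j|\nabla u_j|\geq C^{-1}\qquad\text{and}\qquad \Bigl|\nabla\frac{\nabla u_j}{|\nabla u_j|}\Bigr|\leq C\qquad\text{on }\{|u_j|\leq\tfrac12\}.
$$
\end{theorem}

The references assume that the associated varifolds converge to $\Gamma_0$ with multiplicity one. This holds here, since the limit varifold of \cite{HT} has density at least one on $\Gamma_0$ and total mass $|\Gamma_0|$. The case $n=1$ follows from the case $n=2$ by taking the product with a circle.

\section{Examples}\label{examples}

This section applies Theorem~\ref{thm:main}. By {\bf solutions near $\cK$} we mean those in [Surjectivity], with $\delta$ and then $\eps$ sufficiently small.

\subsection{Essential Sets and Minimal Tori}

\begin{proof}[Proof of Corollary~\ref{cor:essential}]
Choose a compact neighbourhood $D\subset B$ of $\cK$ that contains no other critical point of $\cA_0$. It isolates $\cK$. By [Expansion], for small $\eps$ it is an isolating neighbourhood for the negative gradient flows of all the functions $(1-s)\cA_0+s\cA_\eps$, $0\leq s\leq1$. So the maximal invariant set of $\cA_\eps$ in $D$ has the Conley index of $\cK$. It is therefore nonempty, and contains a critical point $b_\eps$.

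Suppose that the index has homology in degree $p$. By the Morse inequalities, every Morse function close to $\cA_\eps$ has a critical point of index $p$ in $D$. A limit of such points is a critical point $b_\eps$ of $\cA_\eps$ with $\ind\leq p\leq\ind+\nul$.

In either case the points $b_\eps$ accumulate only on $\cK$ as $\eps\to0$. The claims follow from [Solutions], [Convergence] and [Index].
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tori}]
We follow the degree argument of \cite{White89,White91}. By Hamilton's theorem \cite{Hamilton} there is a smooth path $(g_s)_{s\in[0,1]}$ of metrics of positive Ricci curvature from a round metric $g_0$ to the given metric $g_1$. Let $\cK_s$ be the set of $g_s$-minimal interfaces that are tori. The union of the sets $\{s\}\times\cK_s$ is compact, by the theorem of Choi and Schoen \cite{CS} in the form used in \cite{White89}. So one map $\eta$ stabilizes all the $\cK_s$.

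With $s$ as a parameter, Lemma~\ref{lem:chart} yields a manifold that submerses onto $[0,1]$, with fibres $B_s$ oriented by $\beta$. After shrinking it, the zero set of $e$ is the compact union above. Hence the degree of $e:B_s\to\bR^N$ over $0$ does not depend on $s$. Since $d\cA_0=e\cdot\beta$, this degree is the Poincar\'e--Hopf index of $\nabla\cA_0$ around $\cK_s$.

By Brendle's theorem \cite{Brendle}, $\cK_0$ consists of the Clifford tori with a choice of side. Such an interface is determined by the core circle of $\Omega$, so $\cK_0$ is the Grassmannian of unoriented $2$-planes in $\bR^4$. The Clifford torus has nullity $4$ and index $5$. Thus $\cK_0$ is a nondegenerate critical manifold, and the degree is $-\chi(\cK_0)=-2$.

By [Expansion], $\nabla\cA_\eps$ has the same nonzero index in any small neighbourhood of $\cK_1$, once $\eps$ is small. So it has a zero there, and we apply [Solutions] and [Convergence].
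\end{proof}

\subsection{Integrable Families}\label{integrable}

Let $B_0\subset B$ be a compact submanifold, possibly with boundary. Suppose that on each fibre of a tubular neighbourhood, $\cA_0$ has a nondegenerate critical point at the origin. By [Expansion] and the implicit function theorem, $\cA_\eps$ has a unique nearby critical point on each fibre, and these points form a section of size $O(\eps^2)$ in every $C^\ell$. So the critical points of $\cA_\eps$ in a thin tube correspond to those of its restriction $\widetilde\cA_\eps:B_0\to\bR$ to this section, and
\begin{equation}\label{eq:second}
\widetilde\cA_\eps=(\cA_0+\mu\eps^2S)|_{B_0}+O(\eps^{5/2})\qquad\text{in every }C^\ell .
\end{equation}

\begin{theorem}\label{thm:integrable}
Let $\cK$ be integrable. Then the number of solutions near $\cK$ is at least the Lusternik--Schnirelmann category of $\cK$ (normalized to be one for a point). Every limit interface in $\cK$ is a critical point of $\cW|_\cK$. Every nondegenerate critical point of $\cW|_\cK$ is a limit interface, with exactly one solution near it for each small $\eps$.
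\end{theorem}

\begin{proof}
Take $B_0=\cK$ in \eqref{eq:second}. On $\cK$ the function $\cA_0$ is constant and $S=-\cW$. Hence $(\widetilde\cA_\eps-\cA_0)/(\mu\eps^2)$ converges to $-\cW|_\cK$ in $C^2$. All claims now follow from [Solutions], [Surjectivity] and [Convergence].
\end{proof}

\begin{example}[Zoll spheres]
Let $h(x)=\tau x(1-x^2)$ with $\tau>0$ small, and equip $S^2$ with the analytic metric
$$
(1+h(\cos r))^2dr^2+\sin^2r\,d\theta^2 .
$$
All its geodesics are simple and closed, of length $2\pi$ \cite[Ch.~4]{Besse}. They form an integrable family $\cK\cong S^2$. With $x=\cos r$, the Gauss curvature is
$$K=\frac1{1+h}\,\frac{d}{dx}\frac{x}{1+h}>0,$$
and $\cW=\int K\,ds$. The equator has $\cW=2\pi$. For a meridian, integration by parts and the oddness of $h$ give
$$
\cW=2\int_{-1}^1\frac{d}{dx}\Bigl(\frac x{1+h}\Bigr)\frac{dx}{\sqrt{1-x^2}}
=2\pi-2\int_{-1}^1\frac{x^2h^2}{1-h^2}\,\frac{dx}{(1-x^2)^{3/2}}<2\pi .
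$$
So $\cW|_\cK$ is analytic and nonconstant, and its critical set has measure zero. Thus almost no closed geodesic of this positively curved sphere is a limit interface.
\end{example}

\subsection{Folds}\label{folds}

Let $\Gamma$ be a minimal interface whose Jacobi fields are the multiples of one function $\kappa\neq0$. Let $\Gamma(k)$ be the normal graph of $k\kappa$, and put
$$
\theta=\frac{d^3}{dk^3}\Big|_{k=0}|\Gamma(k)|,\qquad\qquad \omega=\frac d{dk}\Big|_{k=0}\cW(\Gamma(k)).
$$

\begin{theorem}\label{thm:fold}
If $\theta\omega<0$, then $\Gamma$ is not a limit interface. If $\theta\omega>0$, then $\Gamma$ is a limit interface, with exactly two solutions near it for each small $\eps$.
\end{theorem}

\begin{proof}
Take $\cK=\{\Gamma\}$. The Hessian of $\cA_0$ has kernel $\bR(\kappa,0)$, so \eqref{eq:second} applies to a curve $B_0$ tangent to this vector. Along it, $e=O(k^2)$ and the interface is the graph of $k\kappa+O(k^2)$. As $J\kappa=0$, we get $\cA_0=|\Gamma|+\theta k^3/6+O(k^4)$ on $B_0$. Therefore
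$$
\widetilde\cA_\eps{}'(k)=\bigl(\tfrac12\theta+O(k)\bigr)k^2-\bigl(\mu\omega+O(|k|+\eps^{1/2})\bigr)\eps^2 .
$$
If $\theta\omega<0$, this has no zero for small $k$ and $\eps>0$. If $\theta\omega>0$, it has two zeros $k\sim\pm\eps\sqrt{2\mu\omega/\theta}$. There are no others, because $\widetilde\cA_\eps{}'''$ is close to $\theta\neq0$.
\end{proof}

For instance, let $\Gamma$ be connected, and let $g=dt^2+(1+t^3)^{2/n}h_0$ near $\Gamma$. Then $\kappa=1$ and $\theta=6|\Gamma|=-\omega$. So $\Gamma$ is an isolated minimal interface that is not a limit interface, and the hypothesis in Corollary~\ref{cor:essential} cannot be dropped.

\section{Proofs}\label{proofs}

This section proves Theorem~\ref{thm:main}. The property [Area] was shown in Lemma~\ref{lem:chart}. The remaining steps are as follows.
\begin{itemlist}
\item[$\cdot$] \S\ref{inverses} inverts a stabilization of the linearized equation, uniformly in $\eps$.
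\item[$\cdot$] \S\ref{contraction} solves \eqref{eq:AC} near each $\Gamma_b$ up to a finite dimensional error.
\item[$\cdot$] \S\ref{reduction} defines $\cA_\eps$, and proves [Expansion], [Convergence] and [Solutions].
\item[$\cdot$] \S\ref{surjectivity} and \S\ref{index} prove [Surjectivity] and [Index].
\end{itemlist}
Throughout, $\eps$ is small, and the constants in $\lesssim$ and $O(\cdot)$ do not depend on $\eps$.

\subsection{Uniform Inverses}\label{inverses}

Call an interface {\bf $\eps$-tame} if its Fermi coordinates are defined for $|t|<5r$ and $|\nabla^j\II|\leq C_j\eps^{-j}$ for all $j\geq0$. Here the constants $C_j$ and the small constant $r>0$ are independent of $\eps$, and all estimates may depend on them. The interfaces $\Gamma_b$, $b\in B'$, are $\eps$-tame. The extra generality is needed for the zero sets in \S\ref{surjectivity}.

We write $\|\cdot\|_m$ for the $C^{m,\alpha}$ norm, on $M$ or on $\Gamma$, with respect to the rescaled metric $\eps^{-2}g$. We write $|\cdot|_m$ for the unscaled $C^{m,\alpha}$ norm on $\Gamma$. Then
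\begin{equation}\label{eq:norms}
\|f\|_m\lesssim|f|_m\lesssim\eps^{-m-\alpha}\|f\|_m .
\end{equation}
For a tame interface, the Fermi chart and its inverse have bounded derivatives of all orders in the rescaled metrics. So $\|\cdot\|_m$ may be computed in this chart.

Fix an even cutoff function $\xi(t)$ that is $1$ for $|t|\leq r$ and $0$ for $|t|\geq2r$. Define
$$
U=\xi\,q(t/\eps)+(1-\xi)\chi_\Gamma,\qquad Z=\eps\,\partial_tU,\qquad L=-\eps^2\Delta+W''(U).
$$
The function $U$ is odd in $t$, and $Z$ is even. The function $Z$ and its rescaled derivatives are $O(e^{-|t|/\eps})$. Moreover,
\begin{equation}\label{eq:profile}
-\eps^2\partial_t^2U+W'(U)=O(\eps^\infty),\qquad -\eps^2\partial_t^2Z+W''(U)Z=O(\eps^\infty),
\end{equation}
where $O(\eps^\infty)$ denotes a term that is smaller than every power of $\eps$, together with its derivatives. Put
$$
(\Pi v)(x)=\frac{\int v(x,t)Z(t)\,dt}{\int Z^2\,dt},\qquad\qquad Pv=(\Pi v)Z .
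$$
These operators are uniformly bounded in each norm $\|\cdot\|_m$. They satisfy $\Pi(aZ)=a$ for functions $a$ on $\Gamma$.

Since $h_t-h_0=O(t)$, we have
$$\eps^2(\Delta-\partial_t^2-\Delta_\Gamma)=\eps H_t\,\eps\partial_t+tD,$$
where $D$ is a tangential second order operator whose rescaled coefficients are bounded with their derivatives. A factor $t$ next to $Z$ contributes a factor $\eps$. Together with \eqref{eq:profile} and an integration by parts in $t$, this gives
\begin{equation}\label{eq:commutators}
\|\Pi Lv+\eps^2\Delta_\Gamma\Pi v\|_0\lesssim\eps\|v\|_2,\qquad\quad \|L(aZ)+\eps^2(\Delta_\Gamma a)Z\|_0\lesssim\eps\|a\|_2 .
\end{equation}

We will use that $-\partial_s^2+W''(q)$ on $L^2(\bR)$ has kernel $\bR q'$, and that the rest of its spectrum lies in $[\frac32,\infty)$.

\begin{lemma}\label{lem:inverse}
For $\eps$-tame interfaces, $L+P:C^{2,\alpha}(M)\to C^{\alpha}(M)$ is invertible, and
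$$\|v\|_2\lesssim\|(L+P)v\|_0 .$$
\end{lemma}

\begin{proof}
The operator is Fredholm of index zero, so it suffices to prove the estimate. Schauder estimates and interpolation give $\|v\|_2\lesssim\|(L+P)v\|_0+\sup|v|$. If the lemma fails, there are thus $\eps_j\to0$, interfaces $\Gamma_j$, functions $v_j$ and points $p_j$ with
$$|v_j(p_j)|=\sup|v_j|=1,\qquad\qquad \|(L+P)v_j\|_0\to0 .$$
Rescale by $\eps_j^{-1}$ around $p_j$. A subsequence converges in $C^2_{\rm loc}$ to a bounded function $v\neq0$ on $\bR^{n+1}$.

If $\operatorname{dist}(p_j,\Gamma_j)/\eps_j\to\infty$, then $\Delta v=2v$, which forces $v=0$. Otherwise we may assume that, in coordinates $(y,s)\in\bR^n\times\bR$,
$$
-\Delta v+W''(q(s))v+a(y)q'(s)=0,\qquad\text{where}\quad a(y)=\sigma^{-1}\int v(y,s)q'(s)\,ds .
$$
Integrating against $q'$ gives $\Delta a=a$, so the bounded function $a$ vanishes. As $W''(q)\geq1$ for large $|s|$, the maximum principle and interior estimates show that $v$ and its derivatives decay exponentially in $s$, uniformly in $y$. So $\rho(y)=\int v^2\,ds$ is bounded. Since $v(y,\cdot)$ is orthogonal to $q'$,
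$$
\Delta\rho\geq2\int (\partial_sv)^2+W''(q)v^2\,ds\geq3\rho .
$$
Hence $\rho=0$, again a contradiction.
\end{proof}

\subsection{Contractions}\label{contraction}

Let $b=(\Gamma,e)\in B'$. Fix a cutoff function $\zeta(t)$ that is $1$ for $|t|\leq3r$ and $0$ for $|t|\geq4r$. For small $f\in C^{2,\alpha}(\Gamma)$, let $\Psi_f$ be the diffeomorphism $(x,t)\mapsto(x,t+\zeta(t)f(x))$ of $M$, and let $\Delta_f$ be the Laplacian of $\Psi_f^*g$. We look for functions
$$
u=(U+\phi)\circ\Psi_f^{-1}
$$
that solve the stabilized problem
\begin{equation}\label{eq:stabilized}
\begin{gathered}
F(f,\phi):=-\eps^2\Delta_f(U+\phi)+W'(U+\phi)+\eps\,(c\cdot\eta)Z=0,\\
\Pi\phi=0,\qquad\text{where}\quad c:=e-Tf .
\end{gathered}
\end{equation}
In products with $Z$, the map $\eta$ is always evaluated at the foot point $x\in\Gamma$. If $c=0$, then $u$ solves \eqref{eq:AC}.

To differentiate in $b$ near a point $b_0$, we pull back by a smooth family of diffeomorphisms of $M$ that take $\Gamma_{b_0}$ to $\Gamma_b$ and have the form $(x,t)\mapsto(x_b,t)$ in the respective Fermi coordinates. Then $U$, $Z$, $\Pi$ and $\Psi_f$ do not depend on $b$, while the metric and $\eta$ depend smoothly on $b$.

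\begin{lemma}\label{lem:contraction}
For each $b\in B'$, problem \eqref{eq:stabilized} has a unique solution with $|f|_2\leq\eps^{3/4}$ and $\|\phi\|_2\leq\eps^{5/4}$. It depends smoothly on $b$, and for every $j$ it satisfies
$$
|f|_2\lesssim\eps^{2-\alpha},\qquad\|\phi\|_2\lesssim\eps^2,\qquad |\partial_b^jf|_2\lesssim\eps^{3/4},\qquad\|\partial_b^j\phi\|_2\lesssim\eps^{5/4}.
$$
\end{lemma}

\begin{proof}
{\bf Expansion of $F$:} Computing the Laplacian of $U(t-f(x))$ and pulling back by $\Psi_f$ gives
\begin{equation}\label{eq:error}
-\eps^2\Delta_fU+W'(U)=-\eps\,mZ-p\,\eps\partial_tZ+O(\eps^\infty),
\end{equation}
where $m=H_s-\Delta_{h_s}f$ and $p=|df|^2_{h_s}$ are evaluated at $s=t+f(x)$. By Taylor's formula,
$$
m=H+Jf+m_0+t\,m_1+t^2m_2,\qquad\qquad p=p_0+t\,p_1 .
$$
Here $m_0,m_1,p_0$ are functions on $\Gamma$. All five coefficients are independent of $\eps$. They are smooth maps of $(b,f)$ into unscaled $C^\alpha$ spaces, with bounded derivatives of all orders. The coefficients $m_0,p_0,p_1$ vanish to second order at $f=0$. Since $H+Jf-c\cdot\eta=\cJ f$, we obtain
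$$
F(f,\phi)=-\eps(\cJ f)Z+L\phi+R_0+R_1,
$$
where
\begin{align*}
R_0&=-\eps(m_0+tm_1+t^2m_2)Z-(p_0+tp_1)\,\eps\partial_tZ+O(\eps^\infty),\\
R_1&=-\eps^2(\Delta_f-\Delta)\phi+3U\phi^2+\phi^3 .
\end{align*}
By parity, $\Pi(tZ)=\Pi(\partial_tZ)=0$. Hence
\begin{equation}\label{eq:remainders}
\|R_0\|_0\lesssim\eps^2+|f|_2^2,\qquad \|\Pi R_0\|_0\lesssim\eps^3+\eps|f|_2^2,\qquad \|R_1\|_0\lesssim(|f|_2+\|\phi\|_2)\|\phi\|_2 .
\end{equation}

\smallskip\noindent
{\bf Fixed point form:} Problem \eqref{eq:stabilized} is equivalent to the pair of equations
$$
F+P\phi=0,\qquad\qquad \Pi F+\eps^2\Delta_\Gamma\Pi\phi=0 .
$$
Indeed, these imply $\eps^2\Delta_\Gamma\Pi\phi=\Pi\phi$, so that $\Pi\phi=0$ and $F=0$. The converse is clear. Explicitly, the pair reads
\begin{equation}\label{eq:fixed}
\begin{aligned}
\phi&=(L+P)^{-1}\bigl(\eps(\cJ f)Z-R_0-R_1\bigr),\\
f&=\eps^{-1}\cJ^{-1}\bigl(\Pi R_0+\Pi R_1+\Pi L\phi+\eps^2\Delta_\Gamma\Pi\phi\bigr).
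\end{aligned}
\end{equation}
Substitute $f=\eps^{3/4}\hat f$ and $\phi=\eps^{5/4}\hat\phi$, with $(\hat f,\hat\phi)$ in a ball of any fixed radius for the norms $|\cdot|_2$ and $\|\cdot\|_2$. By Lemma~\ref{lem:inverse} and \eqref{eq:remainders}, the first right hand side is $O(\eps^{3/2})$. By \eqref{eq:norms}, \eqref{eq:commutators} and \eqref{eq:remainders}, the second is $O(\eps^{1-\alpha})$. So \eqref{eq:fixed} takes the form
$$(\hat f,\hat\phi)=\mathcal N_\eps(b,\hat f,\hat\phi),\qquad\qquad \mathcal N_\eps=O(\eps^{1/5}).$$

The same bound holds for every derivative of $\mathcal N_\eps$ in $(b,\hat f,\hat\phi)$. To see this, note that each gain of a power of $\eps$ above comes from an explicit fact: a factor $\eps$, a factor $t$ next to $Z$ or $\partial_tZ$, a parity identity, or the vanishing of a smooth map at $f=0$ or $\phi=0$. These facts hold identically in $b$, and differentiation in $\hat f$ or $\hat\phi$ retains the factors $\eps^{3/4}$ and $\eps^{5/4}$. The inverses $\cJ^{-1}$ and $(L+P)^{-1}$ have uniformly bounded derivatives in $b$, because $\cJ$ and $L$ do.

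The contraction principle now gives existence, uniqueness, smoothness and the bounds on the derivatives. By uniqueness, the solution does not depend on the local choice of diffeomorphisms.

\smallskip\noindent
{\bf Improved bounds:} Insert the solution into \eqref{eq:fixed} and absorb the small terms. This yields
$$
\|\phi\|_2\lesssim\eps^2+\eps^{3/4}|f|_2,\qquad\qquad |f|_2\lesssim\eps^{-\alpha}\bigl(\eps^2+\|\phi\|_2\bigr).
$$
Hence $|f|_2\lesssim\eps^{2-\alpha}$. The first line of \eqref{eq:fixed} then gives $\|\phi\|_2\lesssim\eps^2+\eps|f|_2+|f|_2^2\lesssim\eps^2$.
\end{proof}

\subsection{Finite Dimensional Reduction}\label{reduction}

Let $u_{\eps,b}$ and $c_\eps(b)$ be the function $u$ and the vector $c$ given by Lemma~\ref{lem:contraction}. Define
$$
\cA_\eps(b)=\sigma^{-1}E_\eps(u_{\eps,b})+\tfrac12|c_\eps(b)|^2 .
$$

\begin{lemma}\label{lem:expansion}
The properties {\rm[Expansion]} and {\rm[Convergence]} hold.
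\end{lemma}

\begin{proof}
Compute the energy of $U+\phi$ in the metric $\Psi_f^*g$, and expand in $\phi$. The term of order zero is
$$
I_0=\int_\Gamma\int\Bigl(\frac\eps2(\partial_tU)^2(1+p)+\frac1\eps W(U)\Bigr)\,\mathfrak j(x,t+f(x))\,dt\,dx ,
$$
where $dx$ is the area element of $\Gamma$, and $\mathfrak j(x,s)\,dx$ is that of $h_s$. We have
\begin{gather*}
\mathfrak j(x,s)=1+Hs+\tfrac12\bigl(H^2-|\II|^2-\Ric(\nu,\nu)\bigr)s^2+O(s^3),\\
\tfrac\eps2(\partial_tU)^2+\tfrac1\eps W(U)=\tfrac1\eps q'(t/\eps)^2+O(\eps^\infty).
\end{gather*}
Since $q'$ is even, $|f|_2^2\lesssim\eps^3$ and $\int_\Gamma Hf=e\cdot Tf$, it follows that
$$
I_0=\sigma\bigl(|\Gamma|+e\cdot Tf+\mu\eps^2S(\Gamma)\bigr)+O(\eps^3).
$$
The term linear in $\phi$ is $\eps^{-1}$ times the integral of \eqref{eq:error} against $\phi$. As \eqref{eq:error} is $O(\eps^2)$ in $L^1$, this term is $O(\eps^3)$. The remaining terms are $O(\eps^{-1}\|\phi\|_2^2)=O(\eps^3)$. Finally, $\frac12|c|^2=\frac12|e|^2-e\cdot Tf+O(\eps^3)$. Adding up,
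$$
\sup_{B'}\bigl|\cA_\eps-\cA_0-\mu\eps^2S\bigr|\lesssim\eps^3 .
$$

By the same expressions and the derivative bounds of Lemma~\ref{lem:contraction}, $\cA_\eps$ is smooth and uniformly bounded in every $C^\ell(B')$. Interpolation between $C^0(B')$ and $C^{6\ell}(B')$ gives the bound $O(\eps^{5/2})$ in $C^\ell(B)$.

The property [Convergence] follows from the energy computation and from $\|\phi\|_2\lesssim\eps^2$.
\end{proof}

Write $u=u_{\eps,b}$ and $c=c_\eps(b)$, and define $\lambda:H^1(M)\to\bR^N$ by
$$
\lambda(v)=-\sigma^{-1}\int_Mv\cdot\bigl((\eta Z)\circ\Psi_f^{-1}\bigr).
$$
Then the first equation of \eqref{eq:stabilized} says that
\begin{equation}\label{eq:weak}
\sigma^{-1}dE_\eps(u)=c\cdot\lambda .
\end{equation}

\begin{lemma}\label{lem:critical}
A point $b\in B$ is critical for $\cA_\eps$ if and only if $c_\eps(b)=0$. The property {\rm[Solutions]} holds.
\end{lemma}

\begin{proof}
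The map $b\mapsto u_{\eps,b}$ is of class $C^1$ into $C^1(M)$. Denote by a dot the derivative along a unit tangent vector $(V,\dot e)$. The derivative of the signed distance to $\Gamma_b$ is $-V(x)$. So Lemma~\ref{lem:contraction} gives
$$
\dot u=-\eps^{-1}(Z\circ\Psi_f^{-1})\bigl(V+O(\eps^{3/4})\bigr)+O(\eps),\qquad\qquad \dot c=\dot e+O(\eps^{3/4}).
$$
Since $\eps^{-1}\int Z^2dt\to\sigma$ and $\eps^{-1}\int Z\,dt=2$, we find, uniformly on $B'$,
\begin{equation}\label{eq:beta}
\lambda(\dot u)+\dot c=\beta+o(1),\qquad\qquad \dot c-\tfrac12\int_M\dot u\,\eta=\beta+o(1).
\end{equation}
By \eqref{eq:weak},
\begin{equation}\label{eq:dA}
d\cA_\eps=c\cdot\bigl(\lambda(\dot u)+\dot c\bigr).
\end{equation}
As $\beta$ is an isomorphism, the first claim follows. In particular, at a critical point $u$ solves \eqref{eq:AC} and has energy $\sigma\cA_\eps(b)$.

Suppose that injectivity fails along a sequence $\eps_j\to0$, for critical points $b_j\neq b_j'$. After passing to a subsequence, both sequences converge in $\overline B$. The two limits have the same interface by [Convergence], and they have $e=0$ because $c=0$. So they coincide.

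The maps $G_\eps(b)=c_\eps(b)-\frac12\int_M u_{\eps,b}\,\eta$ have derivative $\beta+o(1)$ by \eqref{eq:beta}. Hence they are injective on a fixed neighbourhood of the common limit. This contradicts $G_{\eps_j}(b_j)=G_{\eps_j}(b_j')$.
\end{proof}

\subsection{Surjectivity}\label{surjectivity}

Since $\cK$ is compact, it suffices to consider a sequence of solutions that converges to some $\Gamma_0\in\cK$, and to show that all but finitely many have the form $u_{\eps,b}$ with $b\in B$ and $c_\eps(b)=0$. We drop the index of the sequence. Let $\Sigma$ be the zero set of $u$. By Theorem~\ref{thm:regularity} it is an interface, with the side $\{u>0\}$. Let $U_\Sigma$ be the function $U$ of \S\ref{inverses} for this interface.

\begin{lemma}\label{lem:sharp}
The interfaces $\Sigma$ are $\eps$-tame, and
$$\|u-U_\Sigma\|_2\lesssim\eps^2,\qquad\qquad \|H_\Sigma\|_0\lesssim\eps .$$
\end{lemma}

\begin{proof}
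{\bf Tameness:} By Theorem~\ref{thm:regularity}, $\Sigma$ is a $C^1$-small graph of bounded curvature. So its Fermi coordinates exist on a uniform collar. At a point of $\Sigma$, take rescaled geodesic coordinates whose last axis is parallel to $\nabla u$. In these coordinates the metric is Euclidean up to $O(\eps^2)$, and all derivatives of $u$ are bounded, since $|u|\leq1$.

On a ball of fixed radius, Theorem~\ref{thm:regularity} gives $\partial_{n+1}u\gtrsim1$ and $\partial_iu=O(\eps)$ for $i\leq n$. The functions $\partial_iu$ solve the linearized equation up to $O(\eps^2)$, so all their derivatives are $O(\eps)$ on a smaller ball. The same then holds for the gradient $-\partial_iu/\partial_{n+1}u$ of the function whose graph is $\Sigma$. Scaling back gives $|\nabla^j\II|\lesssim\eps^{-j}$.

\smallskip\noindent
{\bf Smallness:} We claim that $\psi=u-U_\Sigma$ tends to zero uniformly. Consider blow-up limits of $u$ at scale $\eps$.

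If the centres stay at distance $O(\eps)$ from $\Sigma$, the limit depends on one variable $s$, by the previous step and analyticity. It is bounded, has a simple zero at $s=0$, and does not change sign elsewhere. So it is $q(s)$.

Every point with $|u|\leq\frac12$ is at distance $O(\eps)$ from $\Sigma$, as one sees by following $\nabla u$. So a limit whose centres escape from $\Sigma$ satisfies $\frac12\leq|u|\leq1$, and is $\pm1$ by the maximum principle. This proves the claim.

\smallskip\noindent
{\bf Estimate:} We use the notation of \S\ref{inverses} for $\Sigma$. Put $\vartheta=\eps^2+(\eps+\sup|\psi|)\|\psi\|_2$. By \eqref{eq:AC} and \eqref{eq:profile},
$$L\psi=\eps H_\Sigma Z+O(\vartheta)\qquad\text{in the norm }\|\cdot\|_0 .$$
Write $\psi=aZ+\psi^\perp$ with $a=\Pi\psi$. The second estimate of \eqref{eq:commutators} gives
$$
L\psi^\perp=\gamma Z+O(\vartheta),\qquad\text{where}\quad\gamma=\eps H_\Sigma+\eps^2\Delta_\Sigma a .
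$$
Applying $\Pi$ and the first estimate of \eqref{eq:commutators}, we get $\|\gamma\|_0\lesssim\vartheta$. Since $P\psi^\perp=0$, Lemma~\ref{lem:inverse} now gives $\|\psi^\perp\|_2\lesssim\vartheta$.

As $\psi$ vanishes on $\Sigma$, we have $q'(0)\,a=-\psi^\perp|_\Sigma$, so that $\|a\|_2\lesssim\vartheta$. Thus $\|\psi\|_2\lesssim\vartheta$. Absorbing the last term of $\vartheta$ gives $\|\psi\|_2\lesssim\eps^2$ and $\vartheta\lesssim\eps^2$. Finally, $\eps H_\Sigma=\gamma-\eps^2\Delta_\Sigma a=O(\eps^2)$.
\end{proof}

\begin{proof}[Proof of {\rm[Surjectivity]}]
{\bf A first approximation to $b$:} By Lemma~\ref{lem:sharp} and \eqref{eq:norms}, $|H_\Sigma|_0\lesssim\eps^{0.95}$. As $\Sigma\to\Gamma_0$ in $C^1$ with bounded curvature, Schauder estimates show that $\Sigma\to\Gamma_0$ in $C^{2,\alpha}$. Recall from Lemma~\ref{lem:chart} that $H-e\cdot\eta$ is a submersion near $(\Gamma_0,0)$. Hence there is a point $b'\in B$ within $C^{2,\alpha}$ distance $O(\eps^{0.95})$ of $(\Sigma,0)$.

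Fix a constant $\Lambda$, and let $b=(\Gamma,e)$ range over the coordinate ball $|b-b'|\leq\Lambda\eps^{0.95}$. In the next two steps, constants may depend on $\Lambda$. The hypersurface $\Sigma$ is the normal graph over $\Gamma$ of a function $f_0=f_0(b)$, and $|f_0|_2+|e|\lesssim\eps^{0.95}$.

\smallskip\noindent
{\bf Comparison with the profile of $\Gamma$:} The function $t-f_0(x)$ vanishes on $\Sigma$, has $t$-derivative $1$, and has gradient of length $1+O(|f_0|_2^2)$. So it equals the signed distance to $\Sigma$ up to a factor $1+O(|f_0|_2^2)$. By Lemma~\ref{lem:sharp}, the function $\phi_0=u\circ\Psi_{f_0}-U$ therefore satisfies $\sup|\phi_0|\lesssim\eps^{1.9}$.

For any small $f$, the function $\phi=u\circ\Psi_f-U$ solves $\eps^2\Delta_f(U+\phi)=W'(U+\phi)$. Schauder estimates and \eqref{eq:error} then give
\begin{equation}\label{eq:schauder}
\|\phi\|_2\lesssim\sup|\phi|+\eps\bigl(|e|+|f|_2\bigr)+\eps^2+|f|_2^2 .
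\end{equation}
In particular, $\|\phi_0\|_2\lesssim\eps^{1.9}$.

\smallskip\noindent
{\bf Orthogonality:} Put $f=f_0+\eps k$ for a function $k$ on $\Gamma$, and $\phi=u\circ\Psi_f-U$. Since $\Pi U=0$, the condition $\Pi\phi=0$ is the pointwise equation
$$
\frac{\int U(t+\eps k)Z(t)\,dt}{\int Z^2dt}+\frac{\int\phi_0(x,t)Z(t-\eps k)\,dt}{\int Z^2dt}=0 .
$$
The first term is $k+O(k^2)$, with bounded derivatives in $k$. The second term and its derivatives in $k$ are $O(\eps^{1.9})$ in the norm $\|\cdot\|_2$ on $\Gamma$. So the implicit function theorem gives a solution with $\|k\|_2\lesssim\eps^{1.9}$, whose values depend continuously on $b$.

By \eqref{eq:norms}, $|\eps k|_2\lesssim\eps^{0.85}$, so $|f|_2\lesssim\eps^{0.85}$. Since $|\nabla u|\lesssim\eps^{-1}$, we have $\sup|\phi|\lesssim\eps^{1.9}$, and \eqref{eq:schauder} gives $\|\phi\|_2\lesssim\eps^{1.7}$. Thus $(f,\phi)$ lies in the ball of uniqueness of Lemma~\ref{lem:contraction}.

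\smallskip\noindent
{\bf The choice of $b$:} Let $(V,\dot e)$ be the tangent vector $b-b'$. In the supremum norm, $f(b)=f_0(b')-V+o(\eps^{0.95})$. Hence
$$
e-Tf(b)=\beta_{b'}(b-b')+O(\eps^{0.95})+o(\eps^{0.95}),
$$
where the constant in the $O$-term does not depend on $\Lambda$. For large $\Lambda$ and then small $\eps$, Brouwer's theorem provides a point $b$ in the ball with $e-Tf(b)=0$.

For this $b$, the pair $(f,\phi)$ solves \eqref{eq:stabilized} with $c=0$. By uniqueness, $u=u_{\eps,b}$ and $c_\eps(b)=0$. So $b$ is a critical point by Lemma~\ref{lem:critical}.
\end{proof}

\subsection{The Morse Index}\label{index}

Let $b=(\Gamma,e)$ be a critical point of $\cA_\eps$, and let $u=u_{\eps,b}$. Put
$$
Q(v,v')=\int_M\eps\nabla v\cdot\nabla v'+\eps^{-1}W''(u)vv',\qquad\qquad \|v\|_*^2=\int_M\eps|\nabla v|^2+\eps^{-1}v^2 .
$$

\begin{lemma}\label{lem:coercive}
The form $\sigma^{-1}Q+|\lambda|^2$ is coercive on $H^1(M)$.
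\end{lemma}

\begin{proof}
Work in the Fermi coordinates of $\Gamma$, and put $w=\xi\,\partial_tu$ and $L_u=-\eps^2\Delta+W''(u)$. By Lemma~\ref{lem:contraction}, the tangential derivatives of $u$ of order at most two are bounded, and
$$
w=\eps^{-1}q'\bigl((t-f)/\eps\bigr)+O(\eps),\qquad\qquad |\nabla_xw|\lesssim\eps^{-\alpha}.
$$
Differentiating \eqref{eq:AC} in $t$ therefore gives
\begin{equation}\label{eq:Lw}
L_uw=\eps^2\bigl((\partial_tH_t)\,w+O(1)\bigr).
\end{equation}
Every function in $H^1(M)$ can be written as $aw+v$, where $a\in H^1(\Gamma)$ and $\int vw\,dt=0$ for almost every $x$. We estimate the three parts of $Q$.

\smallskip\noindent
{\bf The term in $a$:} The measures $\eps w^2dt$ converge to $\sigma\delta_0$, uniformly in $x$. So by \eqref{eq:Lw},
$$
Q(aw,aw)=\int_M\eps|\nabla a|^2w^2+\eps^{-1}a^2wL_uw=\sigma\int_\Gamma aJa+o(1)\|a\|_{H^1}^2 .
$$

\smallskip\noindent
{\bf The mixed term:} Integration by parts gives
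$$
Q(aw,v)=\int_M\eps\,w\nabla a\cdot\nabla v-\eps\,v\nabla a\cdot\nabla w+\eps^{-1}a\,v\,L_uw .
$$
The last two summands contribute $o(1)\|a\|_{H^1}\|v\|_*$, by the bound on $\nabla_xw$ and by \eqref{eq:Lw}. In the first summand, replace $h_t$ by $h_0$. This costs $O(\eps)\|a\|_{H^1}\|v\|_*$, since $\int t^2w^2dt\lesssim\eps$. Then use the identity $\int w\nabla_xv\,dt=-\int v\nabla_xw\,dt$. Altogether, $Q(aw,v)=o(1)\|a\|_{H^1}\|v\|_*$.

\smallskip\noindent
{\bf The term in $v$:} Choose functions $\chi_1,\chi_2$ of $t$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\lesssim\eps^{-1/2}$, such that $\chi_1=1$ for $|t|\leq\sqrt\eps$ and $\chi_1=0$ for $|t|\geq2\sqrt\eps$. Then
$$Q(v,v)=\sum_iQ(\chi_iv,\chi_iv)+O(\eps)\|v\|_*^2 .$$
On the support of $\chi_2$ we have $W''(u)\geq1$. On the support of $\chi_1$, the metric is a product up to $o(1)$, and $W''(u)=W''(q(t/\eps))+o(1)$. Moreover, the orthogonality of $v$ and $w$ gives
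$$
\Bigl|\int\chi_1v\,q'(t/\eps)\,dt\Bigr|=o(\sqrt\eps)\Bigl(\int v^2dt\Bigr)^{1/2}.
$$
So the spectral gap of $-\partial_s^2+W''(q)$, applied on each normal line, yields $Q(v,v)\gtrsim\|v\|_*^2$.

\smallskip
Finally, $\lambda(aw+v)=-Ta+o(1)(\|a\|_{H^1}+\|v\|_*)$. Hence, for some constant $c_0>0$, the value of $\sigma^{-1}Q+|\lambda|^2$ on $aw+v$ is at least
$$
\int_\Gamma a\cJ a+c_0\|v\|_*^2-o(1)\bigl(\|a\|_{H^1}^2+\|v\|_*^2\bigr).
$$
Since $\cJ$ is uniformly positive on $B'$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of {\rm[Index]}]
We apply Lemma~\ref{lem:forms} to $\sigma^{-1}Q$ and $\lambda$, as Lemma~\ref{lem:coercive} allows. Differentiating \eqref{eq:weak} at $b$, where $c=0$, gives
$$\sigma^{-1}Q(\dot u,\cdot)=\dot c\cdot\lambda .$$
So $(V,\dot e)\mapsto(\dot u,\dot c)$ maps $T_bB$ into the space $X$ of Lemma~\ref{lem:forms}. This map is injective by \eqref{eq:beta}, and hence an isomorphism. By \eqref{eq:dA}, the Hessian of $\cA_\eps$ at $b$ is
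$$
\dot c\cdot\bigl(\lambda(\dot u)+\dot c\bigr)=\sigma^{-1}Q(\dot u,\dot u)+|\dot c|^2 .
$$
It therefore has the index and nullity of $Q$. This completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
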